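# A Sharp Convergence Threshold for Iterative Waterfilling in Large Gaussian Frequency-Selective Interference Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when iterative waterfilling converges in a large fading interference network. The general sufficient conditions in the literature require cross gains of order $1/Q$, where $Q$ is the number of users. We consider $Q\to\infty$ users sharing $N\ge Q^2$ independently fading carriers. The users start from flat spectra and update one at a time, in an asynchronous order. We derive an exact recursion for the fraction of transmit power that moves between any two iterations. Under Rayleigh fading, this fraction vanishes as the iterations proceed if and only if the mean cross gain does not exceed the mean direct gain. The threshold is thus 0 dB *per interferer*, and it does not depend on the number of users, the noise level, or the update order. Below it, convergence is geometric. Above it, a fixed fraction of the power keeps moving. For general log-concave cross gains, the relevant parameter is their variance-to-mean ratio.

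## 1 Introduction and Motivation

In a frequency-selective interference channel whose receivers treat interference as noise, the best power allocation of each user is the waterfilling solution. The iterative waterfilling algorithm (IWFA) of Yu, Ginis and Cioffi [1] lets the users compute this solution in turn. It needs only local measurements, and its fixed points are the Nash equilibria (NE) of the rate maximization game.

Its convergence has been studied mainly by worst-case methods. Luo and Pang [2] proved convergence for symmetric normalized crosstalk, and for weak asymmetric crosstalk. Shum, Leung and Sung [3] treated synchronous and asynchronous updates. Scutari, Palomar and Barbarossa [4] proved convergence under every totally asynchronous schedule when $\rho(\mathbf S^{\max})<1$, where $\mathbf S^{\max}$ collects the largest cross-to-direct gain ratios over the usable carriers. Apart from the symmetric case, these conditions limit the *sum* of the cross gains. If every gain ratio equals $\lambda$, the condition of [4] reads $\lambda<1/(Q-1)$.

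Experiments suggested much better behavior, to the point that the IWFA was conjectured to converge on all channels. Counterexamples exist [3], [5], and averaged variants have been proposed [6]. Bistritz and Leshem [7] analyzed large random games in which each user selects a single channel. None of these works locates the interference level at which waterfilling stops converging on a typical channel. In [4], random channels are used only to estimate how often the sufficient conditions hold.

The main contribution of this paper is to find that level for large networks. Normalize the mean direct gain to one, and let $\Lambda$ be the variance-to-mean ratio of the cross gains. We prove that the IWFA converges, in the sense of Theorem 1, **if and only if $\Lambda\le1$**. Under Rayleigh fading, $\Lambda$ equals the mean cross gain. The tolerable interference therefore exceeds the worst-case estimate by a factor of order $Q$. For the sequential IWFA we also obtain the exact convergence rate below the threshold, and the exact amount of power moved per round above it.

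Convergence is measured here by the fraction of the total power that still moves, in the limit $Q\to\infty$ at a fixed number of updates per user. Some such relaxation is necessary. We show that, with three or more users and sufficiently many Rayleigh carriers, the iterates fail to converge exactly at every interference level.

Transitions of this kind were predicted in statistical physics for random neural and replicator networks [8], [9]. The cancellation of a large mean input by negative feedback is familiar from balanced networks [10]. Our proof builds on the conditioning method of Bolthausen [11] and Bayati and Montanari [12]. Related analyses of sequential updates are [13] and, for block updates with Gaussian couplings, [14]. They do not apply here, because our couplings are nonnegative and non-Gaussian, their mean creates a diverging feedback gain, and only about $\log^2Q$ users are active on a carrier.

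The paper is organized as follows. Section 2 gives the model and the game. Section 3 contains the main results. Section 4 specializes them to the sequential IWFA. Section 5 concludes, and the proofs are in the Appendix.

## 2 System Model and Problem Formulation

### 2.1 System model

There are $Q$ links and $N$ carriers. On carrier $k$, link $q$ has direct power gain $g_q(k)$, and the power gain from transmitter $r\ne q$ to receiver $q$ is $h_{qr}(k)$. The noise power $\sigma^2>0$ is fixed. We make the following assumptions.

**A.1** All gains are independent and remain constant during the iterations. The direct gains are exponential with mean one.

**A.2** The cross gains have a fixed log-concave density on $[0,\infty)$, with mean $\lambda$. We write
$$\Lambda=\operatorname{Var}(h_{qr}(k))/\lambda .$$

**A.3** $N\ge Q^2$.

Rayleigh cross links have $\Lambda=\lambda$. Nakagami-$m$ cross links with $m\ge1$ have $\Lambda=\lambda/m$.

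### 2.2 Problem formulation as a game

User $q$ chooses powers $p_q(k)\ge0$ with $\sum_kp_q(k)=N$ in order to maximize
$$\frac1N\sum_k\log\Big(1+\frac{g_q(k)p_q(k)}{I_q(k)}\Big),\qquad I_q(k)=\sigma^2+\sum_{r\ne q}h_{qr}(k)p_r(k).$$
Its best response is
$$[\mathsf{WF}_q(\mathbf p)]_k=\big(\mu_q-I_q(k)/g_q(k)\big)^+,\tag{1}$$
where the water level $\mu_q$ meets the power constraint. A profile is a NE when $\mathbf p_q=\mathsf{WF}_q(\mathbf p)$ for all $q$.

We compare two profiles by the fraction of the total power that must be moved to turn one into the other:
$$\operatorname{dist}(\mathbf p,\mathbf p')=\frac1{2NQ}\sum_{q,k}|p_q(k)-p'_q(k)|\in[0,1].$$

## 3 Asynchronous Iterative Waterfilling in Large Networks

At step $s=1,2,\dots$, one user $q(s)$ updates. The schedule is chosen independently of the channel. It is arbitrary except for the following assumption, in which $a\in(0,1]$ and the integer $b\ge1$ are fixed.

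**A.4** Two updates of the same user are at least $aQ$ steps apart, and every user updates at least once in any $bQ$ consecutive steps.

We call $bQ$ steps an *epoch*. Let $\mathbf p^{(s)}$ be the profile before step $s$.

> **Algorithm 1: Asynchronous IWFA**
>
> Set $p_q^{(1)}(k)=1$ for all $q,k$.
>
> For $s=1,2,\dots$, set $\mathbf p^{(s+1)}_{q(s)}=\mathsf{WF}_{q(s)}(\mathbf p^{(s)})$ and leave the other users unchanged.

The *Nash residual* at step $s$ is the distance of the moving user from its best response:
$$\operatorname{res}(s)=\frac1{2N}\big\|\mathbf p^{(s)}_{q(s)}-\mathsf{WF}_{q(s)}(\mathbf p^{(s)})\big\|_1 .$$
The results are expressed through two functions,
$$\chi(D)=\operatorname{erf}\big(\sqrt{D/8}\big),\qquad F(D)=\int_0^D\big(1-\chi(y)\big)\,dy .\tag{2}$$
The function $F$ is increasing and strictly concave, with $F'(0)=1$ and $F(\infty)=4$. Below, "w.h.p." means with probability tending to one, and $Q\to\infty$ unless stated otherwise.

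**Theorem 1 (Threshold).** *Assume A.1–A.4.*

*(i) Let $\Lambda\le1$. Put $\delta_1=4\Lambda$, $\delta_{j+1}=\Lambda F(\delta_j)$ and $\varepsilon_j=\chi(\delta_j)$. Then $\varepsilon_j\to0$ and $\varepsilon_j\le\Lambda^{j/2}$. For all fixed integers $j\ge1$ and $T>jb$, w.h.p.,*
$$\max_{jbQ<s,s'\le TQ}\operatorname{dist}(\mathbf p^{(s)},\mathbf p^{(s')})\le\varepsilon_j+o(1),\qquad \frac1{(T-jb)Q}\sum_{jbQ<s\le TQ}\operatorname{res}(s)\le\varepsilon_j+o(1).$$

*(ii) Let $\Lambda>1$. There is $c(\Lambda)>0$ with the following property. For every $j\ge2$ there is an integer $T$ such that, w.h.p.,*
$$\operatorname{dist}(\mathbf p^{(s)},\mathbf p^{(TQ)})\ge c(\Lambda)\qquad\text{for all } bQ<s\le jbQ .$$

**Proof.** See Appendix B. ∎

Theorem 1 follows from an exact description of the iterates, valid for every $\Lambda$. Let $\ell_r(s)$ be the last step before $s$ at which user $r$ updated, with $\ell_r(s)=0$ if there is none. Write $s^-=\ell_{q(s)}(s)$. Define deterministic numbers $D(s,s')$ recursively by
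$$D(s,s')=\frac\Lambda Q\sum_{r=1}^QG\big(\ell_r(s),\ell_r(s')\big),\qquad G(\ell,\ell')=\begin{cases}F(D(\ell,\ell')),&\ell,\ell'\ge1,\\0,&\ell=\ell'=0,\\2,&\text{otherwise.}\end{cases}\tag{3}$$

**Theorem 2 (State evolution).** *Assume A.1–A.4 and fix $T$. Then, in probability,*
$$\max_{bQ<s,s'\le TQ}\Big|\operatorname{dist}(\mathbf p^{(s)},\mathbf p^{(s')})-\frac1Q\sum_r\chi\big(D(\ell_r(s),\ell_r(s'))\big)\Big|\to0,$$
$$\frac1Q\sum_{bQ<s\le TQ}\big|\operatorname{res}(s)-\chi(D(s^-,s))\big|\to0 .$$

**Proof.** We couple the iterates to an explicit process whose components are independent across users and carriers. See Appendix A. ∎

The next result explains why these theorems concern the fraction of power moved.

**Proposition 1.** *Fix $Q\ge3$ and let all links be Rayleigh, with any $\lambda>0$. With probability tending to one as $N\to\infty$, the sequence $\mathbf p^{(s)}$ has no limit, for every schedule in which all users update infinitely often.*

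**Proof.** See Appendix C. ∎

**Remark 1 - Physical interpretation of the threshold.** Put $t\approx\log Q$. Under heavy interference a user transmits only where its direct gain is about $t$, and about $t^2/\lambda$ users share a carrier. A change of power by one of them acts on another with relative strength $h_{qr}/t$. The common part $\lambda/t$ of these couplings equalizes the load across carriers. The fluctuating part multiplies the energy of a perturbation by $(t^2/\lambda)\operatorname{Var}(h_{qr})/t^2=\Lambda$. The number of users cancels because waterfilling becomes more selective as the network grows.

**Remark 2 - Scope of the results.** The number of epochs is arbitrary but fixed as $Q\to\infty$, and the asymptotic parameter in the proof is $\log Q$. We do not prove that an exact NE lies near the iterates, nor that the NE is unique. Spectral masks, outdated measurements, arbitrary starting points and unequal path losses are covered by the sufficient conditions of [4], but not by Theorems 1 and 2.

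## 4 A Special Case: The Sequential IWFA

The algorithm of [1] corresponds to $q(s)\equiv s\pmod Q$, with $a=b=1$. In this case (3) reduces to a scalar equation. Let $d$ be the continuous solution on $[0,\infty)$ of
$$d(\tau)=\Lambda\int_{\tau-1}^{\tau}G(y)\,dy,\qquad G(y)=2\ \text{ for }y<0,\qquad G(y)=F(d(y))\ \text{ for }y\ge0.\tag{4}$$

**Corollary 1.** *Assume A.1–A.3. For $j\ge1$, the fraction of power moved by the sequential IWFA in round $j+1$ converges in probability to*
$$\rho_j=\int_{j-1}^{j}\chi(d(\tau))\,d\tau .$$

- *If $\Lambda<1$, then $\rho_j^{1/j}\to e^{-\alpha/2}$, where $\alpha>0$ solves $\Lambda(e^\alpha-1)=\alpha$.*
- *If $\Lambda=1$, then $\rho_j\to0$.*
- *If $\Lambda>1$, then $\rho_j\to\chi(D_*)>0$, where $D_*$ is the positive solution of $D=\Lambda F(D)$.*

**Proof.** See Appendix B. ∎

**Remark 3 - Comparison with previous convergence conditions.** Under Rayleigh fading with $\lambda=1/2$, the movement shrinks asymptotically by a factor of about $0.53$ per round. The condition of [4] fails at this level for every $Q\ge3$, even if each worst-case gain ratio is replaced by $\lambda$. With $\lambda=2$, about $70\%$ of the power moves in each late round.

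## 5 Conclusion

We have determined the convergence threshold of iterative waterfilling in large, independently fading, wideband networks. It is governed by the fluctuation of the individual cross gains rather than by their sum, and under Rayleigh fading it lies at 0 dB. Extensions to fewer carriers, unequal path losses and delayed measurements remain open.

# Appendix

## A Proof of Theorem 2

Constants $C,c>0$ and deterministic null sequences $o(1)$ depend only on the law of the cross gains and on $\sigma^2,a,b,T$. The symbol $\langle\cdot\rangle$ denotes the average over the $N$ carriers, and the carrier index is suppressed. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

### A.1 Normalization

Define $t$ and $n$ by
$$t^2e^t=\sigma^2+\lambda Q,\qquad n=Qe^{-t}.$$
Then $t\sim\log Q$ and $\lambda n/t^2=1+O(1/Q)$.

Split the steps into consecutive *windows* of $\omega=\lceil Qt^{-3/2}\rceil$ steps, and put $M=\omega e^{-t}\asymp t^{1/2}$. The steps in a window belong to distinct users. We consider steps $s\le S$, where $S$ is the least multiple of $\omega$ with $S\ge TQ$. Each user makes at most $J$ updates, for a constant $J$.

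For $q=q(s)$, put $x_s=e^{-t}p_q^{(s+1)}$, and let $x_0=e^{-t}$. Thus $\langle x_s\rangle=e^{-t}$. Define
$$u_q=g_q-t,\qquad m_s=\frac\lambda t\Big(\sum_rx_{\ell_r(s)}-n\Big),\qquad m_s'=m_s-\frac\lambda tx_{s^-},$$
$$w_q=\Big(\frac{\lambda-h_{qr}}{\sqrt{\lambda\Lambda}}\Big)_{r\ne q},\qquad v_s=\frac{\sqrt{\lambda\Lambda}}t\big(x_{\ell_r(s)}\big)_{r\ne q},\qquad z_s=w_q^Tv_s .$$
The entries of $w_q$ have mean zero and variance one. The *load* $m_s$ satisfies $\langle m_s\rangle=0$. Since $e^{-t}I_q=t(t+m'_s-z_s)$, the update (1) becomes
$$x_s=\Big(\theta_s+\frac t{t+u_q}\,(u_q+z_s-m'_s)\Big)^+,\qquad\theta_s=e^{-t}\mu_q-t.\tag{5}$$
The number $\theta_s$ is common to all carriers.

### A.2 The reference process

Write $\mathbb E_*[\,\cdot\,]=\mathbb E\int_{\mathbb R}(\cdot)\,e^{-u}du$. Let $Z,Z'$ be centered and jointly Gaussian, with $\operatorname{Var}(Z-Z')=D$. Put $A=Z-\frac12\operatorname{Var}Z$ and $Y=(u+A)^+$, and define $A',Y'$ likewise. Then
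$$\mathbb E_*Y=1,\qquad\mathbb E_*|Y-Y'|=2\chi(D),\qquad\mathbb E_*YY'=2-\tfrac12F(D).\tag{6}$$
Indeed, the three integrals in $u$ equal $e^A$, $|e^A-e^{A'}|$ and $e^{\min(A,A')}(2+|A-A'|)$. Under the probability density $e^A$, the difference $A'-A$ is $\mathcal N(-D/2,D)$. This gives the first two identities, and it gives
$$\mathbb E_*YY'=(4-D)\Phi(-\sqrt D/2)+2\sqrt D\,\varphi(\sqrt D/2).$$
This expression equals $2$ at $D=0$, and its derivative is $-\Phi(-\sqrt D/2)=-F'(D)/2$.

Define
$$K(s,s')=\frac\Lambda Q\sum_{r:\ \ell_r(s),\,\ell_r(s')\ge1}\Big(2-\tfrac12F\big(D(\ell_r(s),\ell_r(s'))\big)\Big).$$
By (3), $D(s,s')=K(s,s)+K(s',s')-2K(s,s')$. Also $0\le K\le2\Lambda$.

For a user $q$ with update steps $s_1<s_2<\cdots$, let $\bar L$ be the lower triangular Cholesky factor of $(K(s_i,s_l))_{i,l}$. Given independent standard Gaussians $\xi_q=(\xi_{q,1},\xi_{q,2},\dots)$, one for each update up to step $S$, set
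$$Z_{s_j}=\sum_{i\le j}\bar L_{ji}\,\xi_{q,i},\qquad X_s(\eta)=\big(u_q+Z_s-\tfrac12K(s,s)+\eta\big)^+,\qquad X_s=X_s(0),\qquad X_0=0.$$
This construction is valid by induction on the steps. By (6),
$$K(s,s')=\frac\Lambda Q\sum_r\mathbb E_*X_{\ell_r(s)}X_{\ell_r(s')},\tag{7}$$
so $K$ is a Gram matrix of variables from earlier steps.

**Lemma 1.** *There is a constant $\gamma>0$ such that $\bar L_{jj}\ge\gamma$ for every user and every $j\ge2$.*

**Proof.** Let $s=s_j$. In the inner product (7), $\bar L_{jj}$ is the distance of $(X_{\ell_r(s)})_r$ from the span of the corresponding vectors at $s_1,\dots,s_{j-1}$.

Consider a step $s'\in(s-aQ,\,s-aQ/2]$ and its user $r$. By A.4, $\ell_r(s)=s'$, whereas $\ell_r(s_i)<s'$ for $i<j$. If $s'$ is the first update of $r$, then coordinate $r$ contributes $2\Lambda/Q$ to the squared distance. Otherwise, let $\gamma'\le\sqrt{2\Lambda}$ be the diagonal Cholesky entry at step $s'$. Conditioning on $u$ and on the earlier Gaussians of user $r$ shows that the contribution is at least
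$$\frac\Lambda Q\,e^{-\gamma'^2/2}\int\operatorname{Var}\big((u+\gamma'\xi)^+\big)e^{-u}du,\qquad\xi\sim\mathcal N(0,1).$$
The integral is continuous and positive for $\gamma'>0$. There are about $aQ/2$ such steps $s'$, with distinct users. Hence a positive lower bound up to step $s-aQ/2$ gives one up to step $s$, independently of $Q$. A bounded number of repetitions covers all $s\le S$. ∎

### A.3 Gaussian innovations

We use three known facts. Their constants depend only on the dimension.

- **(LC1)** A log-concave density with mean zero and identity covariance satisfies $f(y)\le Ce^{-c|y|}$, and $f(y)\ge c$ for $|y|\le c$ [16, Theorem 5].
- **(LC2)** If log-concave densities converge weakly to a density, they converge uniformly on compact subsets of the interior of its support [17, Proposition 2], [18, Theorem 10.8].
- **(LC3)** If $\psi$ is a log-concave density on $\mathbb R$ with distribution function $P$, then $\psi\circ P^{-1}$ is concave [19]. Hence $\psi(y)\ge\|\psi\|_\infty\min\{P(y),1-P(y)\}$.

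Let $w$ be distributed as $w_q$, and let $U_1,\dots,U_j$ be fixed orthonormal vectors, $j\le J$. Put $Y_i=w^TU_i$. The density $f_i$ of $(Y_1,\dots,Y_i)$ is log-concave, with mean zero and identity covariance. For $y$ in the interior of the support of $f_j$, define its *normal scores* $\xi$ by
$$\Phi(\xi_i)=\mathbb P(Y_i\le y_i\mid Y_1=y_1,\dots,Y_{i-1}=y_{i-1}).$$

**Lemma 2.** *The following hold uniformly over $U_1,\dots,U_j$ and $y$.*

*(a) $|y|\le C(1+|\xi|^2)$.*

*(b) If $v=\sum_i\alpha_iU_i$ has nonnegative entries and $\|v\|\le\sqrt{2\Lambda}+1$, then $\sum_i\alpha_iy_i\le C_1(1+|\xi|)$ for a constant $C_1$.*

*(c) There is $R=R_Q\to\infty$, $R\le\log t$, with the following property. If $|\xi|\le R$ and $\|U_i\|_\infty\le t^{-1/5}$ for all $i\ge2$, then $|y_i-\xi_i|\le1/R$ for all $i\ge2$. The same holds for $i=1$ if also $\|U_1\|_\infty\le t^{-1/5}$.*

**Proof.** Evaluate all densities at the point $y$, with $f_0=1$. By (LC1), the conditional second moment of $Y_i$ is at most $C/f_{i-1}$. The conditional density therefore has maximum at least $cf_{i-1}^{1/2}$. By (LC3), $f_i\ge cf_{i-1}^{3/2}\Phi(-|\xi_i|)$. Consequently
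$$f_j(y)\ge\exp\big(-C(1+|\xi|^2)\big),\tag{8}$$
and (a) follows from (LC1).

For (b), nonnegativity of $h$ gives $\mathbb Ee^{-\zeta(h-\lambda)}\le e^{\zeta^2\mathbb Eh^2/2}$ for $\zeta\ge0$. Hence $\mathbb P(w^Tv\ge\zeta)\le e^{-c\zeta^2}$. By log-concavity and (LC1), $f_j\ge c\sqrt{f_j(y)}$ on a ball of fixed radius around $y/2$. With $z=\sum_i\alpha_iy_i$, it follows that
$$\mathbb P(w^Tv\ge z/2-C)\ge c\sqrt{f_j(y)}.$$
Comparing the two bounds and using (8) proves (b).

For (c), by a diagonal argument it suffices to treat a fixed $R$ and any sequence of frames with $Q\to\infty$. Put $\epsilon=t^{-1/5}$ and $B=\{r:|U_1(r)|>\sqrt\epsilon\}$. Since $|B|\le1/\epsilon$, the restriction of $U_i$ to $B$ has squared norm at most $\epsilon$ for $i\ge2$. Outside $B$, all coefficients are at most $\sqrt\epsilon$.

Lindeberg's theorem and orthogonality now show that, along subsequences, the law of $Y$ converges to $\pi\otimes\mathcal N(0,I_{j-1})$ for some law $\pi$. By (LC1), $\pi$ has a density. It is standard normal if $\|U_1\|_\infty\le\epsilon$.

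The condition $|\xi_1|\le R$ keeps $y_1$ in a compact subset of the interior of the support of $\pi$, and $y$ is bounded by (a). On such sets, (LC1) and (LC2) imply that the conditional distribution functions converge uniformly. Their limit is $\Phi$ for $i\ge2$, and also for $i=1$ when $\pi$ is standard normal. This proves (c). ∎

We now define the coupling. For each user $q$ and each carrier, apply Gram–Schmidt to $v_{s_1},v_{s_2},\dots$. If a vector lies in the span of its predecessors, choose a new orthogonal unit vector by a fixed measurable rule. This gives
$$v_{s_j}=\sum_{i\le j}L_{ji}U_i,\qquad z_{s_j}=\sum_{i\le j}L_{ji}y_i,\qquad y_i=w_q^TU_i .$$
Let $\xi_q$ be the normal scores of $y$, computed with the realized frame held fixed. This is the transformation of Rosenblatt [15].

Reveal all direct gains at the start, and at step $s=s_j$ reveal $y_j$ on every carrier. The revealed data determine the iterates, and they determine the next direction $U_j$ before $y_j$ is revealed. By induction, conditionally on these data, the rows $w_q(k)$ are independent. Each row has its original law conditioned on its own revealed linear measurements. Therefore **all the $\xi_{q,j}(k)$ are independent standard Gaussians, independent of the direct gains.** We use them to define $X_s$, and we call $(u_q,\xi_q)$ the *marks* of user $q$ on the carrier.

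### A.4 Good carriers

With $C_0=C_1+\sqrt{2\Lambda}+4$, define the envelope
$$H_q=(1+|u_q|+|\xi_q|)\,\mathbf 1\{u_q>-C_0(1+|\xi_q|)\}.$$
It is either zero or at least one. For $q=q(s)$ and $\eta,\eta'\le2$, we have $X_s(\eta)\le CH_q$ and $|X_s(\eta)-X_s(\eta')|\le|\eta-\eta'|H_q$.

The variable $u_q$ has density $e^{-t}e^{-u}$ on $(-t,\infty)$. Thus, for each fixed $i\ge1$,
$$\mathbb EH_q^i\le Ce^{-t},\qquad\mathbb E[H_q^i;|\xi_q|>R]=o(e^{-t}),\qquad\mathbb E[H_q^i;H_q>t^{0.01}]\le Ce^{-t-ct^{0.01}}.\tag{9}$$
For $X_s(\eta)$, and for products and differences of such variables of one user, $\mathbb E=e^{-t}(\mathbb E_*+O(e^{-t}))$ by the Gaussian tail bound.

Let $\mathbb G$ be the set of multiples of $1/\lceil t\rceil$ in $[-1,1]$. Given $\beta\in\mathbb G^S$, with $\beta_0=0$, call a carrier *$\beta$-good* if the following three conditions hold.

**(G1)** $H_q\le t^{0.01}$ for all $q$.

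**(G2)** In every window, the sum over its steps $s$ of each of the following variables is within $t^{3/8}$ of its expectation. Here $q=q(s)$ and $m$ ranges over $\mathbb G$:
$$X_s(\beta_s-m),\quad X_{s^-},\quad H_q^2,\quad H_q^2\mathbf 1\{|\xi_q|>R\},\quad\beta_s^2H_q^2,\quad\beta_{s^-}^2H_q^2,\quad H_q^2\mathbf 1\{\beta_s=-1\}.$$

**(G3)** If $s$ and $s'$ are first steps of windows, then $\sum_rX_{\ell_r(s)}X_{\ell_r(s')}$ is within $t^{5/4}$ of its expectation.

Let $\mathcal G(\beta)$ be the set of $\beta$-good carriers.

**Lemma 3.** *W.h.p., simultaneously for all $\beta$, all users $q$, all update steps $s,s'$ of $q$, and all $|\eta|\le1$,*
$$\langle\mathbf 1_{\mathcal G(\beta)^c}\rangle\le t^{-20},\qquad\langle H_q\mathbf 1_{\mathcal G(\beta)^c}\rangle=o(e^{-t}),\tag{10}$$
$$\begin{gathered}\langle H_q\rangle\le Ce^{-t},\qquad\langle H_q\mathbf 1\{|\xi_q|>R\}\rangle=o(e^{-t}),\\ \langle X_s(\eta)\rangle=e^{-t}(e^\eta+o(1)),\qquad\langle|X_s-X_{s'}|\rangle=e^{-t}\big(2\chi(D(s,s'))+o(1)\big).\end{gathered}\tag{11}$$

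**Proof.** Fix $\beta$. By (9), condition (G1) fails with probability smaller than any power of $1/t$. Truncated at $H_q\le t^{0.01}$, the sums in (G2) and (G3) have independent terms bounded by $Ct^{0.02}$. Their variances are $O(t^{1/2})$ and $O(t^2)$, respectively, and truncation changes their means negligibly.

There are polynomially many sums in $t$. By Bernstein's inequality, a carrier fails to be $\beta$-good with probability at most $t^{-21}$. This bound persists after conditioning on the marks of one user with $H_q\le t^{0.01}$, since that user contributes only $O(t^{0.02})$ to each sum.

The marks are independent across carriers, and $Ne^{-t}\ge cQt^2$ by A.3. Chernoff's bound gives
$$\mathbb P\big(\langle\mathbf 1_{\mathcal G(\beta)^c}\rangle>t^{-20}\big)\le2^{-Nt^{-20}},\qquad\mathbb P\big(\langle H_q\mathbf 1\{H_q\le t^{0.01}\}\mathbf 1_{\mathcal G(\beta)^c}\rangle>e^{-t}/t\big)\le2^{-cQt^{0.99}}.$$
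Both bounds allow a union over the $e^{O(Q\log t)}$ choices of $\beta$ and $q$.

It remains to treat $\langle H_q\mathbf 1\{H_q>t^{0.01}\}\rangle$ and the averages in (11). By monotonicity it suffices to take $\eta\in\mathbb G$, which leaves $O(Qt)$ averages. By (9) and the fourth moment inequality, each deviates from its mean by more than $t^{-1/4}e^{-t}$ with probability at most $Ct/(Ne^{-t})^2=O(Q^{-2})$. The means are given by (6) and (9). ∎

The next lemma prevents the remaining carriers from absorbing much power.

**Lemma 4.** *W.h.p., all but a fraction $Q^{-10}$ of the carriers have the following property. If $s\le S$ and $\theta_{s'}\le1$ for all $s'\le s$, then $\sum_{1\le s'\le s}x_{s'}\le Ct^2$.*

**Proof.** Split the steps into a bounded number of blocks of length at most $aQ$. The users within a block are distinct. For a set $A$ of steps in a block, put
$$h(A)=\sum_{i,i'\in A,\ i'<i}h_{q(i)q(i')}.$$
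For $|A|\ge3$, Chernoff's bound gives $\mathbb P(h(A)\le\lambda|A|^2/8)\le e^{-c|A|^2}$. Take a union bound over the sets with $|A|\ge C_2t$, for a large constant $C_2$. With probability at least $1-Q^{-15}$, a carrier then satisfies
$$\max_qg_q\le20t,\qquad h(A)\ge\tfrac\lambda8\big(|A|^2-C_2^2t^2\big)\quad\text{for all }A.$$
By Markov's inequality, w.h.p. this holds on all but a fraction $Q^{-10}$ of the carriers.

Fix such a carrier and a block, and consider only its steps up to $s$. Let $\Xi$ be the sum of $x_i$ over these steps. By (1), $x_i\le t+\theta_i\le2t$. Moreover, $x_i>0$ implies
$$\sum_{i'<i}h_{q(i)q(i')}x_{i'}\le2t\,g_{q(i)}\le40t^2.$$
Form $A$ by including each step $i$ independently with probability $x_i/(2t)$. Averaging the lower bound on $h(A)$ gives
$$\frac\lambda8\Big(\frac{\Xi^2}{4t^2}-C_2^2t^2\Big)\le\frac1{4t^2}\sum_{i'<i}h_{q(i)q(i')}x_ix_{i'}\le10\,\Xi .$$
Hence $\Xi\le Ct^2$. ∎

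### A.5 Comparison with the reference process

Fix a realization on which Lemmas 3 and 4 hold. The rest of the argument is deterministic.

Put $\eta_s=\theta_s+K(s,s)/2$. Let $\beta_s$ be a point of $\mathbb G$ nearest to $\eta_s$, and let $\mathcal G=\mathcal G(\beta)$. Write $x_s(\eta)$ for the right side of (5) with $\theta_s$ replaced by $\eta-K(s,s)/2$, so that $x_s=x_s(\eta_s)$.

If $\eta_{s'}\le1$ for all $s'\le s$, then Lemma 4, (10) and the bound $x_{s'}\le2t$ give
$$\sum_{1\le s'\le s}\langle x_{s'}\mathbf 1_{\mathcal G^c}\rangle\le t^{-17}.\tag{12}$$
Define the nondecreasing errors
$$\Delta_s=\max_{k\in\mathcal G}\Big(\frac1n\sum_{1\le s'<s}(x_{s'}-X_{s'})^2\Big)^{1/2},\qquad e_s=\Delta_s+\max_{k\in\mathcal G}\ \max_{s'\le s}|m_{s'}|.$$
We have $e_1=0$. We put $e_s=0$ for $s<1$, and round noninteger indices down.

We prove by induction that $e_s=o(1)$, uniformly in $s\le S+1$. Assume that $e_s\le e_*$, where $e_*$ is a small constant, and that the conclusions of Steps 1–4 below hold at all earlier steps. The constants and the $o(1)$ terms do not depend on $e_*$, which is chosen last. All pointwise estimates refer to carriers in $\mathcal G$.

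**Step 1: the interference fluctuation.** Let $q=q(s)$ have update steps $s_1<\dots<s_j=s$. Put
$$\bar v_{s_i}=\frac{\sqrt{\lambda\Lambda}}t\big(X_{\ell_r(s_i)}\big)_r,$$
and extend $v_{s_i}$ by a zero in coordinate $q$. At earlier steps the powers are at most $CH_r\le Ct^{0.01}$. Therefore
$$\|v_{s_i}\|_\infty\le Ct^{-0.99},\qquad\|v_{s_i}-\bar v_{s_i}\|\le C(\Delta_{s_i}+t^{-0.99}),\qquad\bar v_{s_i}^T\bar v_{s_l}=K(s_i,s_l)+O(t^{-3/4}).\tag{13}$$
The last estimate follows from (7) and (G3). Indeed, moving a step to the start of its window changes the sum in (G3) and its mean by $O(M)$, by (G2).

In particular, $\|v_s\|\le\sqrt{2\Lambda}+1$ for small $e_*$, so Lemma 2(b) gives
$$z_s\le C_1(1+|\xi_q|).\tag{14}$$
Also $\|v_{s_i}\|_1\le Ct$, because $|m_{s_i}|\le1$.

Write $\Gamma_{il}=v_{s_i}^Tv_{s_l}$ and $K_{il}=K(s_i,s_l)$. We claim that
$$|L_{il}-\bar L_{il}|\le C\Delta_s+o(1).\tag{15}$$
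The first column needs care, because $v_{s_1}$ may be small. Let $A$ be the set of users updated before $s_1$, and put $\tau=|A|/Q$. Then $s_1-1\le C\tau Q$, $K_{11}=2\Lambda\tau$ and $K_{1i}\le2\Lambda\tau$. By (G2),
$$\|v_{s_i}|_A\|^2\le C(\tau+t^{-3/2}).$$

*Case $\tau<t^{-1/2}$.* Outside $A\cup\{q\}$ the entries of $U_1$ are all equal, so they are at most $\sqrt{2/Q}$. Hence
$$|L_{i1}|\le\|v_{s_i}|_A\|+\sqrt{2/Q}\,\|v_{s_i}\|_1\le Ct^{-1/4}.$$
Also $|\bar L_{i1}|\le\sqrt{2\Lambda\tau}\le Ct^{-1/4}$.

*Case $\tau\ge t^{-1/2}$.* The vector $\bar v_{s_1}$ is supported on $A$, and the entries of $v_{s_1}$ outside $A$ are $O(e^{-t})$. Thus (13) gives
$$|\Gamma_{1i}-K_{1i}|\le C\sqrt\tau\,(\Delta_{s_i}+t^{-1/2}).$$
Estimate (19) below, at an earlier step, gives $\Delta_{s_1}\le C(e_*+o(1))\sqrt\tau$. So $\Gamma_{11}\ge\Lambda\tau$ for small $e_*$. Since $L_{i1}=\Gamma_{1i}/\sqrt{\Gamma_{11}}$ and $\bar L_{i1}=K_{1i}/\sqrt{K_{11}}$, we obtain (15) for $l=1$. We also obtain $\|U_1\|_\infty\le Ct^{-0.74}$.

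In both cases, the matrix $(\Gamma_{il}-L_{i1}L_{l1})_{i,l\ge2}$ is within $C\Delta_s+o(1)$ of $(K_{il}-\bar L_{i1}\bar L_{l1})_{i,l\ge2}$. By Lemma 1, the latter matrix ranges over a compact set of positive definite matrices. Cholesky factorization is Lipschitz near such a set. This proves (15), and it gives $L_{ii}\ge\gamma/2$ for $i\ge2$.

In both cases $\|L_{i1}U_1\|_\infty\le Ct^{-1/4}$. The Gram–Schmidt recursion therefore gives $\|U_i\|_\infty\le t^{-1/5}$ for $i\ge2$, and Lemma 2(c) applies. In the first case we use Lemma 2(a) for $y_1$, whose coefficient is $O(t^{-1/4})$. We conclude that
$$|z_s-Z_s|\le(C\Delta_s+o(1))(1+|\xi_q|)\qquad\text{if }|\xi_q|\le R .$$

Now let $\eta\le1$, and note that $m'_s=m_s+o(1)$. If $H_q=0$, then (14) gives $u_q+z_s-m'_s\le-2$, while $t/(t+u_q)\ge1$. So $x_s(\eta)=0$. If $H_q>0$, then $t/(t+u_q)=1+O(t^{-0.99})$ by (G1). It follows that
$$x_s(\eta)\le CH_q,\qquad|x_s(\eta)-X_s(\eta-m_s)|\le C\big(\Delta_s+o(1)+\mathbf 1\{|\xi_q|>R\}\big)H_q.\tag{16}$$

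**Step 2: the water level.** By (10), (11) and (16), for $|\eta|\le1$,
$$\big|e^t\langle x_s(\eta)\mathbf 1_{\mathcal G}\rangle-e^\eta\big|\le Ce_s+o(1).$$
The average $\langle x_s(\eta)\rangle$ is nondecreasing in $\eta$ and equals $e^{-t}$ at $\eta_s$. Hence
$$\eta_s\le Ce_s+o(1)\le1,$$
and (12) now holds up to step $s$.

Similarly, $\eta_s\ge-Ce_s-o(1)$ unless $\langle x_s\mathbf 1_{\mathcal G^c}\rangle>e^{-t}/t$. By (12), this exception occurs for at most $t^{-16}e^t=o(\omega)$ steps up to $s$. Thus, for any $s_0\le s$ and any set $V$ of at most $\omega$ steps not later than $s_0$,
$$\sum_{s'\in V}\beta_{s'}^2\le\omega\big(Ce_{s_0}^2+o(1)\big),\qquad\#\{s'\in V:\beta_{s'}=-1\}=o(\omega).\tag{17}$$

**Step 3: the accumulated error.** Since $\min(|\eta_s|,1)\le|\beta_s|+1/t$, estimate (16) yields
$$|x_s-X_s|\le C\big(e_s+|\beta_s|+o(1)+\mathbf 1\{|\xi_q|>R\}\big)H_q.\tag{18}$$
Square this bound and sum it over a window that ends at a step $s_0\le s$. By (G2), (9) and (17), the sum is at most $CM(e_{s_0}^2+o(1))$.

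The last complete window and any incomplete window contribute $O(M)$. For each other window, $\omega e_{s_0}^2$ is at most the sum of $e_{s'}^2$ over the following window. Since $M/n=\omega/Q$,
$$\Delta_{s+1}^2\le\frac CQ\sum_{s'\le s}\big(e_{s'}^2+o(1)\big)+Ct^{-3/2}.\tag{19}$$

**Step 4: the load.** Let $m_W$ be the load at the first step of a window $W$. By (G2), the load varies by $O(M/t)=o(1)$ within a window, up to step $s+1$. If $W$ ends by step $s$ and $W'$ is the next window, then
$$m_{W'}-m_W=\frac\lambda t\sum_{s'\in W}(x_{s'}-x_{s'^-}).$$

For the incoming power, apply (16) and replace $\eta_{s'}$ by $\beta_{s'}$. The steps with $\beta_{s'}=-1$ contribute $o(M)$, by (17) and (G2). Replace $m_{s'}$ by a grid point nearest to $m_W$. Then (G2) gives
$$\sum_{s'\in W}x_{s'}=M\big(A_We^{-m_W}+O(\Delta_s)+o(1)\big),\qquad A_W=\frac1\omega\sum_{s'\in W}e^{\beta_{s'}}\in[1/e,\,e].$$
The number $A_W$ is the same on all carriers.

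For the outgoing power, a first update removes exactly $e^{-t}$. All other updates have $s'^-\le s-aQ$. By (17), (18), (G2) and the Cauchy–Schwarz inequality,
$$\sum_{s'\in W}x_{s'^-}=M\big(1+O(e_{s-aQ})+o(1)\big).$$

With $\nu=\lambda M/t\to0$, we have obtained
$$m_{W'}=m_W+\nu\big(A_We^{-m_W}-1+O(\Delta_s+e_{s-aQ})+o(1)\big).$$
On $[-1,1]$, the map $m\mapsto m+\nu(A_We^{-m}-1)$ has Lipschitz constant at most $1-c\nu$. All loads start at zero. Summing a geometric series shows that the loads of any two good carriers differ by at most $C(\Delta_s+e_{s-aQ})+o(1)$.

Finally, $\langle m_W\rangle=0$, while $\langle|m_W|\mathbf 1_{\mathcal G^c}\rangle=o(1)$ by (10) and (12). The average load over the good carriers is therefore $o(1)$. Hence
$$\max_{k\in\mathcal G}\ \max_{s'\le s+1}|m_{s'}|\le C(\Delta_s+e_{s-aQ})+o(1).\tag{20}$$

**Step 5: closing the induction.** By (19) and (20), there is $\delta=o(1)$ such that
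$$e_{s+1}^2\le C\Big(\frac1Q\sum_{s'\le s}e_{s'}^2+e_{s-aQ}^2\Big)+\delta .$$
Choose a constant $B$ with $2C(1/B+e^{-aB})\le1$. Induction gives $e_{s+1}^2\le2\delta\exp(B(s+1)/Q)$. For large $Q$ this is below $e_*^2$ for all $s\le S$. The induction therefore continues, and $e_{S+1}=o(1)$.

On a good carrier, only $O(n)$ steps have $x_s$ or $X_s$ nonzero, by (G2). The Cauchy–Schwarz inequality gives $\sum_s|x_s-X_s|\le Cn\Delta_{S+1}$ there. The other carriers are controlled by (10) and (12). Thus
$$\frac1n\sum_{1\le s\le S}\langle|x_s-X_s|\rangle=o(1).$$
Since $e^t/Q=1/n$, both assertions of Theorem 2 follow from this estimate, the last identity in (11), and the triangle inequality. ∎

## B Proofs of Theorem 1 and Corollary 1

**Proof of Theorem 1.** (i) Since $G\le4$, we have $D\le\delta_1$. If $s>jbQ$, then $\ell_r(s)>(j-1)bQ$ for every $r$. By induction in (3),
$$D(s,s')\le\delta_j\qquad\text{for all }s,s'>(j-1)bQ.$$
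Theorem 2 now gives both bounds.

Since $F(D)<D$ for $D>0$, we have $\delta_j\to0$ and $\delta_j\le4\Lambda^j$. The inequality $\chi(D)\le\sqrt{D/(2\pi)}$ gives $\varepsilon_j\le\Lambda^{j/2}$.

(ii) Since $\Lambda F'(0)>1$, we can choose $\epsilon,c_0>0$, depending only on $\Lambda$, with $F(c_0)\le2$ and $\Lambda(1-\epsilon)F(c_0)\ge c_0$. We claim that, for every integer $i\ge0$,
$$D(s,s')\ge c_0\qquad\text{if }s\le1+i\epsilon Q\text{ and }s'>(i+1)bQ.$$
For $i=0$, (3) gives $D(1,s')=2\Lambda\ge c_0$.

For $i\ge1$, at least $(1-\epsilon)Q$ users have $\ell_r(s)=0$ or $\ell_r(s)\le s-\epsilon Q$. All users have $\ell_r(s')>ibQ$. By induction, each of these $(1-\epsilon)Q$ users has $G\ge F(c_0)$ in (3). This proves the claim.

Take $i\ge jb/\epsilon$ and $T=(i+2)b+1$. Then $D(\ell_r(s),\ell_r(TQ))\ge c_0$ for every $r$ and all $bQ<s\le jbQ$. Theorem 2 gives the assertion with $c(\Lambda)=\chi(c_0)/2$. ∎

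**Proof of Corollary 1.** For the sequential schedule, (3) reads
$$D(s,s+Q)=\frac\Lambda Q\sum_{i=s-Q}^{s-1}G_i,$$
where $G_i=2$ for $i\le0$ and $G_i=F(D(i,i+Q))$ for $i\ge1$. This is the Euler scheme for (4). Since $F$ is Lipschitz, (4) has a unique solution, and Gronwall's inequality gives $D(s,s+Q)-d(s/Q)\to0$ on bounded time intervals. Theorem 2 yields the formula for $\rho_j$.

The function $d$ is positive and bounded. Its upper and lower limits satisfy $d_+\le\Lambda F(d_+)$ and $d_-\ge\Lambda F(d_-)$. If $\Lambda\le1$, this forces $d_+=0$.

If $\Lambda>1$, choose $c_0<2\Lambda$ with $\Lambda F(c_0)>c_0$. Evaluating (4) at a first time when $d=c_0$ gives a contradiction. So $d_->0$, and the two inequalities give $d_-=d_+=D_*$.

If $\Lambda<1$, the same first-crossing argument with $F(D)<D$ gives $d(\tau)\le Ce^{-\alpha\tau}$. Given $\alpha'>\alpha$, choose $\epsilon>0$ with $\Lambda(1-\epsilon)(e^{\alpha'}-1)>\alpha'$. Eventually $F(d)\ge(1-\epsilon)d$, and the first-crossing argument gives $d(\tau)\ge ce^{-\alpha'\tau}$. Since $\chi(D)\sim\sqrt{D/(2\pi)}$ as $D\to0$, the stated rate follows. ∎

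## C Proof of Proposition 1

Every water level is at least one, because $p_q(k)\le\mu_q$ and the average power is one. We first bound the water levels from above.

Choose $B$ so that the event $\{g_q\ge1/B,\ \max_rh_{qr}\le B\}$ has probability at least $0.8$. With probability tending to one, it holds for each $q$ on at least $3N/4$ carriers. Every feasible profile has $\sum_rp_r(k)\le4Q$ on at least $3N/4$ carriers. On at least half of the carriers, therefore, $I_q/g_q\le B(\sigma^2+4QB)$. Hence all water levels and powers are at most
$$\bar\mu=B(\sigma^2+4QB)+2 .$$

Arrange users $1,2,3$ in a cycle, let $q'$ be the predecessor of $q$, and put $\gamma=2(\sigma^2+Q\bar\mu)$. Consider a carrier on which, for $q=1,2,3$,
$$\gamma\le g_q\le\gamma+1,\qquad h_{qq'}\ge2\bar\mu(\gamma+1),\qquad h_{qr}\le1\quad(r\ne q,q').$$
This event has a positive probability that does not depend on $N$. Such a carrier therefore exists with probability tending to one.

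On this carrier, an update of user $q$ gives $p_q\ge1/2$ if $p_{q'}=0$, and it gives $p_q=0$ if $p_{q'}\ge1/2$. The three powers start at one, so they remain in $\{0\}\cup[1/2,\infty)$. If they converged, each of the three users would eventually be on exactly when its predecessor is off. This is impossible on a cycle of length three. ∎

## References

[1] W. Yu, G. Ginis and J. M. Cioffi, "Distributed multiuser power control for digital subscriber lines," *IEEE J. Sel. Areas Commun.*, 20(5), 2002.

[2] Z.-Q. Luo and J.-S. Pang, "Analysis of iterative waterfilling algorithm for multiuser power control in digital subscriber lines," *EURASIP J. Appl. Signal Process.*, Article 24012, 2006.

[3] K. W. Shum, K.-K. Leung and C. W. Sung, "Convergence of iterative waterfilling algorithm for Gaussian interference channels," *IEEE J. Sel. Areas Commun.*, 25(6), 2007.

[4] G. Scutari, D. P. Palomar and S. Barbarossa, "Asynchronous iterative waterfilling for Gaussian frequency-selective interference channels," arXiv:0801.2480, 2008.

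[5] S. He, M. Li, S. Zhang and Z.-Q. Luo, "A nonconvergent example for the iterative water-filling algorithm," *Numer. Algebra Control Optim.*, 1(1), 2011.

[6] M. Hong and A. Garcia, "Averaged iterative water-filling algorithm: Robustness and convergence," arXiv:1102.1960, 2011.

[7] I. Bistritz and A. Leshem, "Approximate best-response dynamics in random interference games," arXiv:1706.05081, 2017.

[8] H. Sompolinsky, A. Crisanti and H.-J. Sommers, "Chaos in random neural networks," *Phys. Rev. Lett.*, 61, 1988.

[9] M. Opper and S. Diederich, "Phase transition and 1/f noise in a game dynamical model," *Phys. Rev. Lett.*, 69, 1992.

[10] C. van Vreeswijk and H. Sompolinsky, "Chaos in neuronal networks with balanced excitatory and inhibitory activity," *Science*, 274, 1996.

[11] E. Bolthausen, "An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model," *Commun. Math. Phys.*, 325, 2014.

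[12] M. Bayati and A. Montanari, "The dynamics of message passing on dense graphs, with applications to compressed sensing," *IEEE Trans. Inf. Theory*, 57(2), 2011.

[13] B. Çakmak and M. Opper, "Exact solution to the random sequential dynamics of a message passing algorithm," arXiv:2101.01571, 2021.

[14] Y. Dandi, D. Gamarnik, F. Pernice and L. Zdeborová, "Sequential dynamics in Ising spin glasses," arXiv:2506.09877, 2025.

[15] M. Rosenblatt, "Remarks on a multivariate transformation," *Ann. Math. Statist.*, 23, 1952.

[16] A. K. H. Kim and R. J. Samworth, "Global rates of convergence in log-concave density estimation," arXiv:1404.2298.

[17] M. Cule and R. Samworth, "Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density," arXiv:0908.4400.

[18] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[19] S. Bobkov, "Extremal properties of half-spaces for log-concave distributions," *Ann. Probab.*, 24, 1996.
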